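\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem*{quoted}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Eig}{Eig}
\DeclareMathOperator{\Hess}{Hess}

\title{On the number of singular tuples that determine a tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Turatti proved that, under the triangle inequality, a general multisymmetric tensor is determined by the set of all its singular tuples. We study how many of them are needed. For symmetric tensors of every order $d\geq 3$ and every dimension, the answer is exactly the number given by the parameter count, and the eigenvectors can be chosen arbitrarily. For multisymmetric tensors we remove the triangle inequality, and we show that the answer exceeds the parameter count by less than $2N^2$, where $N$ is the dimension of the Segre--Veronese variety. The count is exact in an explicit range of formats, which includes all spaces of ordinary tensors of dimension at least $8N^3$.
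\end{abstract}

\section{Introduction}

Let $V_l=\CC^{m_l+1}$, with $m_l\geq1$, carry the quadratic form $q_l=x_0^2+\dots+x_{m_l}^2$, for $l=1,\dots,k$. We regard the elements of
$$W=\Sym^{d_1}V_1\otimes\dots\otimes\Sym^{d_k}V_k$$
as multihomogeneous forms on $X=\PP V_1\times\dots\times\PP V_k$. A point $x=(x_1,\dots,x_k)\in X$ is a \emph{singular tuple} of $f\in W$ if, for every $l$, the gradient $\nabla_lf(x)$ in the $l$-th group of variables is a multiple of $x_l$. For $k=1$ one speaks of eigenvectors. These notions go back to Lim \cite{Lim} and Qi \cite{Qi}. The set $\Eig(f)$ of singular tuples of a general tensor is finite, and its cardinality was computed in \cite{CS,FO}.

Let $K\subset W$ be the line spanned by $q_1^{d_1/2}\otimes\dots\otimes q_k^{d_k/2}$ if all the degrees are even, and let $K=0$ otherwise. Adding an element of $K$ does not change the singular tuples. We say that $I\subset\Eig(f)$ \emph{determines} $f$ if every $g\in W$ with $I\subset\Eig(g)$ lies in $\CC f+K$. A general matrix is not determined by its singular pairs, so we assume that the order $d_1+\dots+d_k$ is at least $3$. After work on ternary forms by Abo, Seigal and Sturmfels \cite{ASS} and by Beorchia, Galuppi and Venturello \cite{BGV}, Turatti proved the following.

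\begin{quoted}[Turatti, {\cite[Theorems 1.1 and 1.2]{Tur}}]
Assume that the order is at least $3$ and that $m_l\leq\sum_{j\neq l}m_j$ whenever $d_l=1$. Then a general $f\in W$ is determined by $\Eig(f)$.
\end{quoted}

For ordinary tensors, that is, when all $d_l=1$, Sodomaco and Turatti \cite{ST} showed that this triangle inequality can be dropped if the general tensor lies in the span of its singular tuples. They verified this in some formats and conjectured it in general; see \cite{TV} for recent work on that span.

These results use all the singular tuples, and their number is typically exponential. A parameter count suggests that far fewer should suffice. Put
$$D=\dim W/K,\qquad N=\dim X=m_1+\dots+m_k,\qquad \rho_0=\Big\lceil\frac{D-1}{N}\Big\rceil .$$
Let $\rho$ be the least size of a subset of $\Eig(f)$ that determines a general $f$, with $\rho=\infty$ if there is none. Each tuple imposes at most $N$ linear conditions, so $\rho\geq\rho_0$. For symmetric tensors equality holds, with no exceptions.

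\begin{theorem}\label{sym}
Let $d\geq3$ and $m\geq1$, and let $f\in\Sym^d\CC^{m+1}$ be general. A set $I$ of eigenvectors of $f$ determines $f$ if and only if
$$m\,|I|\geq\begin{cases}\binom{m+d}{d}-1&\text{if $d$ is odd,}\\[2pt]\binom{m+d}{d}-2&\text{if $d$ is even.}\end{cases}$$
Moreover, the forms that have $j$ given general points as eigenvectors form a subspace of codimension $\min\{jm,D\}$.
\end{theorem}

For example, a general cubic in ten variables has $1023$ eigenvectors. Any $25$ of them determine it, and no $24$ do. The last assertion of the theorem is an analogue of the Alexander--Hirschowitz theorem for eigenvectors.

The next result holds in all formats, with no triangle inequality. We write $D_l'=\prod_{j\neq l}\binom{m_j+d_j}{d_j}$.

\begin{theorem}\label{all}
In every format of order at least $3$, a general tensor is determined by its singular tuples. Any $\rho$ of them determine it, and
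$$\rho_0\leq\rho<\frac DN+2N^2 .$$
If $V_l$ has the largest dimension among the factors of degree one, then also
$$\min\{m_l+1,D_l'\}\leq\rho<2D_l' .$$
In particular, $\rho<2k\rho_0$ for ordinary tensors.
\end{theorem}

\begin{theorem}\label{large}
Suppose that some index $l$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $d_l=1$, $N-m_l\geq2$ and $D\geq8N^3$.
\item[(b)] $d_l\geq2$, $N-m_l\geq\max\{3,m_l\}$, $D'_l\geq3N^3$, and $d_l$ is not the only odd degree.
\end{enumerate}
Then $\rho=\rho_0$. Moreover, the tensors that have $j$ given general points as singular tuples form a subspace of codimension $\min\{jN,D\}$.
\end{theorem}

For instance, if $k\geq15$, a general tensor in $(\CC^2)^{\otimes k}$ is determined by any $\lceil(2^k-1)/k\rceil$ of its $k!$ singular tuples. Some hypothesis is needed in Theorem \ref{large}, since $\rho>\rho_0$ in sufficiently unbalanced formats. We do not find the exact value of $\rho$ in every format; see Section \ref{remark}.

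The exact values are obtained by degenerations modelled on the Horace method \cite{AH} and on the splitting of a factor in \cite{AOP}. Theorem \ref{sym} uses the theorem of Canino and Flavi \cite{CF} on double points on a quadric. For the other two theorems we adapt the stationarity argument of {\AA}dlandsvik \cite{Ad} and of Blomenhofer and Casarotti \cite{BC}. For secant varieties, that argument was combined with the Horace method in \cite{ABGO}.

In Section 2 we compute the monodromy of the singular tuples and set up the degenerations. Section 3 proves Theorem \ref{sym}, and Section 4 proves Theorems \ref{all} and \ref{large}.

\section{Preliminaries}

\subsection{Singular tuples}

Following \cite{FO}, let $\EE=\bigoplus_l\mathcal Q_l(d_1,\dots,d_l-1,\dots,d_k)$, where $\mathcal Q_l$ is the pullback to $X$ of the quotient bundle of $\PP V_l$. The bundle $\EE$ has rank $N$, and $\Eig(f)$ is the zero locus of its section
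$$\sigma_f(x)=(\nabla_lf(x)\bmod x_l)_{l}.$$
A singular tuple is \emph{simple} if it is a reduced isolated zero of $\sigma_f$. A simple tuple persists, and moves holomorphically, under any small perturbation of $f$. For $I\subset X$ we put $W(I)=\{g\in W: I\subset\Eig(g)\}$. We call $I$ \emph{independent} if $W(I)$ has codimension $N|I|$.

A point $x$ is \emph{isotropic} if some $q_l(x_l)$ vanishes. The non-isotropic points have the \'etale cover $M=\prod_l\{q_l=1\}$, a product of complex spheres. The non-isotropic singular tuples of $f$ correspond to the critical points of $f|_M$, and the simple ones to the nondegenerate critical points. The space $K$ consists of the tensors that are constant on $M$.

All singular tuples of a general tensor are non-isotropic and simple. Indeed, the points with exactly $j\geq1$ isotropic components have codimension $j$, and by Euler's formula each imposes $N+1-j$ conditions. The pairs $(f,x)$ with $x\in\Eig(f)$ non-isotropic form a smooth variety of dimension $\dim W$, to which generic smoothness applies.

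Let $J_x\subset W^*$ be the space, of dimension $N+1$, spanned by the value and the first derivatives at $x$. A form has a \emph{double point} at $x$ if $J_x$ annihilates it. For $x\in M$, let $C_x\subset J_x$ be the space of derivatives along $T_xM$.

When the first factor is singled out, we write $m=m_1$ and $d=d_1$. We denote by $W'$, $X'$, $M'$ and $N'=N-m$ the objects attached to the remaining factors, and we put $D'=\dim W'$. If $d=1$ we write $f=\sum_{i=0}^mz_if_i$ with $f_i\in W'$. For $y\in M'$, the point $(z,y)$ is then a singular tuple if and only if
\begin{equation}\label{lin}
(f_0(y),\dots,f_m(y))\in\CC z\qquad\text{and}\qquad\sum_iz_i\,df_i(y)=0\ \text{ on }T_yM'.
\end{equation}

\subsection{Monodromy}

We follow the classical method of \cite{Har}.

\begin{theorem}\label{mon}
If the order is at least $3$, the monodromy group of the singular tuples of a general tensor is the full symmetric group.
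\end{theorem}

\begin{proof}
For $x\neq y$ in $X$, put $\Lambda=\{l:x_l\neq y_l\}$ and $\delta=\sum_{l\in\Lambda}d_l$. In bases containing the $x_l$ and $y_l$, both $J_x$ and $J_y$ are spanned by monomials. Comparing them shows that $J_x\cap J_y=0$ if $\delta\geq3$. If $\delta\leq2$, then some index lies outside $\Lambda$, and the elements of $J_x\cap J_y$ involve derivatives only in the factors indexed by $\Lambda$.

\emph{The group is $2$-transitive.} Consider the triples $(f,x,y)$ where $x\ne y$ are non-isotropic singular tuples of $f$. Those with $C_x\cap C_y=0$ form an irreducible variety, so it suffices to show that the others do not dominate $W$.

If $\delta=1$, then by \eqref{lin} the line joining $x$ and $y$ consists of singular tuples, so $f$ is not general. The pairs with $\delta=2$ have positive codimension. We claim that, among them, those with $\dim C_x\cap C_y=j$ have codimension at least $j$. Take $x,y\in M$ and omit the factors outside $\Lambda$. If $\Lambda=\{l\}$, then $J_x\cap J_y$ is spanned by $x_ly_l$, which lies in $C_x$ only if $\langle x_l,y_l\rangle=0$. If $\Lambda=\{1,2\}$, put $c_i=\langle x_i,y_i\rangle$. Then $C_x\cap C_y$ consists of the elements $\alpha\,x_1\otimes y_2+\beta\,y_1\otimes x_2$ with
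$$\alpha c_2+\beta c_1=\alpha c_1+\beta c_2=0 .$$
This space is nonzero only if $c_1^2=c_2^2$, and has dimension two only if $c_1=c_2=0$. The claim follows. The corresponding triples have dimension at most $(2N-1-j)+(\dim W-2N+j)<\dim W$.

\emph{The group contains a transposition.} Use the chart $x_l=(1,u_l)$, and let $v_l$ be the first coordinate of $u_l$. Take $f=1+P_2+P_3$, where $P_3$ is a cubic monomial in $v_1,\dots,v_k$ of degree at most $d_l$ in $v_l$, and
$$P_2=\frac d2v_1^2\quad(k=1),\qquad P_2=\frac1{k-1}\sum_{l<l'}\sqrt{d_ld_{l'}}\,v_lv_{l'}\quad(k\geq2).$$
The induced function on $M$ is $1+\big(P_2-\frac12\sum_l d_l\langle u_l,u_l\rangle\big)+P_3$, up to terms of order four. The kernel of its Hessian at $0$ is the line spanned by $\sum_l d_l^{-1/2}\partial/\partial v_l$, and $P_3$ does not vanish on it. So $0$ is a critical point of type $A_2$.

The linear terms of $f$ can be perturbed arbitrarily. Hence the critical points near $0$ form a double cover of a neighbourhood of $f$, branched along a smooth hypersurface $\Delta$. The conormal line of $\Delta$ at $g$ is spanned by the derivative, at the degenerate critical point $x(g)$, along the kernel of the Hessian. This kernel has a nonzero component in every factor. By the first paragraph, the conormal line lies in no $J_y$ with $y\neq x(g)$.

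Suppose that a general $g\in\Delta$ has another non-simple tuple $y=y(g)$. On an open subset of $\Delta$ we may take $y(g)$ holomorphic, with a constant set of isotropic components. Let $\dot g$ be tangent to $\Delta$. If $y$ is not isotropic, differentiating $dg(y)=0$ shows that $d\dot g(y)$ vanishes on the kernel of the Hessian at $y$. If $y$ is isotropic, Euler's formula gives $g(y)=0$, and $\nabla_lg(y)=0$ for the non-isotropic components. For the isotropic components, $\nabla_lg(y)\in\CC y_l$ is orthogonal to $\dot y_l$. Differentiating $g(y)=0$ therefore gives $\dot g(y)=0$. In both cases the conormal line lies in $J_y$, a contradiction.

A small loop around a general point of $\Delta$ thus induces a transposition. A $2$-transitive group containing a transposition is the symmetric group.
\end{proof}

\begin{cor}\label{unif}
For general $f$ and $I\subset\Eig(f)$, the codimension $c_j$ of $W(I)$ depends only on $j=|I|$. If $\rho<\infty$, then any $\rho$ singular tuples determine $f$, and $\rho\leq j+D-1-c_j$. In particular, $\rho\leq D-N$.
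\end{cor}

\begin{proof}
By Theorem \ref{mon}, the general tensors with $j$ ordered distinct singular tuples form an irreducible variety. This gives the first claim. If $c_{j+1}=c_j$, then $W(I)=W(\Eig(f))$. So $c_j$ increases strictly until it reaches $D-1$. Finally, $c_1=N$.
\end{proof}

\subsection{Interpolation ingredients}

We use two theorems on double points. The second is stated in \cite{CF} for secant varieties, and we have applied Terracini's lemma.

\begin{quoted}[Alexander--Hirschowitz, \cite{AH}]
For $d\geq3$, $j$ general double points of $\PP^n$ impose $\min\{j(n+1),\binom{n+d}{d}\}$ conditions on forms of degree $d$, unless $(n,d,j)$ is $(2,4,5)$, $(3,4,9)$, $(4,4,14)$ or $(4,3,7)$.
\end{quoted}

\begin{quoted}[Canino--Flavi, {\cite[Theorem 1.1]{CF}}]
Let $Q\subset\PP^m$ be a smooth quadric, with $m\geq2$, and let $d\geq3$. Then $j$ general double points of $Q$ impose $\min\{jm,h^0(\OO_Q(d))\}$ conditions on $H^0(\OO_Q(d))$.
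\end{quoted}

From now on we write
$$r=\rho_0-1,\qquad D=rN+w,\qquad 2\leq w\leq N+1 .$$

\begin{definition}
A \emph{witness} is a triple $(f,I,x)$ such that $I\subset\Eig(f)$ is an independent set of $r$ tuples, at least one of them is simple, $x$ is a further simple tuple of $f$, and $I\cup\{x\}$ determines $f$.
\end{definition}

\begin{lemma}\label{wit}
Suppose that $(f,I,x)$ is a witness.
\begin{enumerate}
\item[(i)] We have $\rho=\rho_0$. The irreducible variety $\mathcal B$ of pairs $(g,I')$, where $I'$ is an ordered independent set of $r$ points and $g\in W(I')$, dominates $W$.
\item[(ii)] For general $y\in X$, the set $I\cup\{y\}$ imposes $\min\{(r+1)N,D\}$ conditions. Hence $j$ general points impose $\min\{jN,D\}$ conditions, for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The variety $\mathcal B$ is a vector bundle over an open subset of $X^r$, and it is stable under permutations of the points. Simplicity is an open condition, so at a general point of $\mathcal B$ all $r$ tuples are simple. Perturbing the witness inside $\mathcal B$, we obtain a tensor determined by $r+1$ simple tuples. These persist under all small perturbations, and the number of conditions they impose cannot drop.

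(ii) The evaluation $W(I)/K\to\EE_y$ has rank $w-1$ at $y=x$. This is maximal if $w=N+1$. Let $w\leq N$, and suppose that the general rank is also $w-1$. The kernels then define a holomorphic map from a neighbourhood of $x$ to $\PP^{w-1}$. Its fibre through $x$ has positive dimension and lies in $\Eig(f)$, which is impossible since $x$ is simple. So $r+1$ general points leave a subspace of $W/K$ of dimension $\max\{0,w-N\}\leq1$, and one more general point leaves zero.
\end{proof}

In our degenerations many of the conditions become ordinary vanishing conditions, and the next lemma deals with them. For a space $R$ of functions, possibly taken modulo constants, $R(x)$ denotes the subspace of those with a critical point at $x$.

\begin{lemma}\label{abs}
Let $R$ be a finite-dimensional space of functions on a smooth variety, possibly modulo constants. Let $h\mapsto h^\flat$ be a linear map, with kernel $R_0$, from $R$ to the sections of a line bundle on an irreducible variety $Y$. Suppose that $h\in R$ has a nondegenerate critical point $x$, and that
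$$R(x)\cap R_0=0,\qquad \dim R(x)\leq a+1\leq\dim R/R_0 .$$
Then, for all $(y_1,\dots,y_a)$ in a nonempty Euclidean open subset of $Y^a$, the conditions $g^\flat(y_i)=0$ are independent on $R$, and they have a solution $h'$ with a nondegenerate critical point $x'$ such that $h'$ spans their solutions in $R(x')$. The open set can be chosen so that $(h',x')$ is arbitrarily close to $(h,x)$.
\end{lemma}

\begin{proof}
We may assume $a\geq1$. The hypotheses are open, so we may take $h$ general in $R$. A general hyperplane section of a nondegenerate irreducible variety of positive dimension spans the hyperplane. Hence the evaluations at the zeros of $h^\flat$ span the dual of $R/(R_0+\CC h)$. This quotient has dimension at least $a$, and it contains $R(x)/\CC h$, which has dimension at most $a$. So we can choose $a$ zeros of $h^\flat$ that impose independent conditions on $R$ and cut $R(x)$ down to $\CC h$. By independence, $h$ deforms when these points move, and the other properties are open.
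\end{proof}

Suppose now that $d=d_1\geq2$, and write the vectors of $V_1$ as $(x_0,x')$. The divisor $H=\{x_0=0\}\subset X$ is a Segre--Veronese variety of dimension $N-1$, with tensor space $W_H$. If $m=1$, then $H=X'$ and $W_H=W'$. Let $A_e$ be the tensor product of $W'$ with the polynomials of degree at most $e$ on $\CC^m$. It is a space of functions on $\CC^m\times M'$. We write $\bar A_e$ for its quotient by the constant functions that it contains. On these spaces, the conditions imposed by a point are those of being a critical point.

\begin{prop}\label{horace}
Suppose that $d_1\geq2$ is not the only odd degree. Let $r=s+b$ with $b\geq1$, and assume the following.
\begin{enumerate}
\item[(H1)] For $W_H$, $s$ general points of $H$ are independent, and no nonzero element has double points at all of them.
\item[(H2)] On $A_{d-1}$, $b+1$ general points impose independent conditions, and they are nondegenerate critical points of the general solution.
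\item[(H3)] The elements of $\bar A_{d-2}$ that are critical at $b$ general points form a space of dimension at most $1$.
\end{enumerate}
Then there is a witness $(f,I,x)$. If $\dim W_H>s(N-1)$, we can arrange that $q_1$ vanishes at a point of $I$.
\end{prop}

\begin{proof}
Put $u=\dim W_H-s(N-1)$. The elements of $W_H$ that have $s$ general points as singular tuples form a space of dimension $u$. By (H1) they are determined by their values at these points, and therefore by their values at $u$ of the points. Put $a=s-u\geq0$.

Write $h\in A_{d-1}$ as $h_1+\dots+h_d$, with $h_i$ homogeneous of degree $d-i$ on $\CC^m$. For $t\neq0$ we identify $W_H\oplus A_{d-1}$ with $W$ by
$$F_t(g,h)=g(x',y)+\sum_{i=1}^dt^{2i-1}x_0^i\,h_i(x',y).$$
We require $F_t(g,h)$ to have singular tuples of three types. Each gives $N$ linear conditions on $(g,h)$ that extend holomorphically to $t=0$.
\begin{enumerate}
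\item Take $a$ points $p\in H$. For all $t$ the conditions are $\sigma_g(p)=0$ on $H$ and $h_1(p)=0$.
\item Take $u$ points $(x_0,x';y)$, with $(x';y)\in H$ general and $x_0\neq0$ arbitrary. At $t=0$ the tensor is $g$, and $\nabla_1g\in\CC(x_0,x')$ forces $\nabla_1g=0$. So the limit conditions say that $g$ has a double point at $(x';y)$.
\item Take $b$ points $(1,t^2\xi;y)$, with $(\xi,y)$ general. In these coordinates the function induced on $M$ is
\begin{equation}\label{chart}
t^{2d-1}\,\frac{h(\xi,y)+t\,g(\xi,y)}{(1+t^4\langle\xi,\xi\rangle)^{d/2}} .
\end{equation}
So the limit conditions are $dh(\xi,y)=0$.
\end{enumerate}
At $t=0$ there are $a(N-1)+uN=\dim W_H$ conditions on $g$ alone. For general points they force $g=0$, by the first paragraph.

The remaining conditions involve only $h$. By the assumption on the degrees, the constants in $A_{d-1}$ form a space of dimension $\dim K$. Let $R\subset\bar A_{d-1}$ be cut out by the points of the third type. By (H2),
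$$\dim R=D-\dim W_H-bN=a+w .$$
Let $h^\flat=h_1$, regarded as a form on $H$. By (H3), $\dim R_0\leq1$, so $\dim R/R_0\geq a+1$. For a general point $\zeta\in\CC^m\times M'$ we have $R(\zeta)\cap R_0=0$ and $\dim R(\zeta)=a+w-N\leq a+1$.

By (H2) and Lemma \ref{abs}, we can therefore choose the points of the first type so that all $rN$ limit conditions are independent, and so that they have a solution $(0,h)$ with the following properties. The function $h$ is nondegenerate at the $b$ points of the third type and at a further critical point $\zeta'$. Adding the condition at $\zeta'$ leaves a solution space of dimension $1+\dim K$.

By independence, $(0,h)$ extends to a holomorphic family of solutions $(g_t,h_t)$. By \eqref{chart}, for small $t\neq0$ the points of the third type are simple tuples of $F_t(g_t,h_t)$, and $\zeta'$ deforms to another simple tuple. By semicontinuity of the rank, this is a witness. If $u\geq1$, we can choose $x_0$ so that $q_1$ vanishes at a point of the second type.
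\end{proof}

\section{Symmetric Tensors}

In this section $k=1$, $V=\CC^{m+1}$, $W_d=\Sym^dV$ and $Q=\{q=0\}\subset\PP^m$. We treat quartics by induction on $m$, and then pass from degree $d-2$ to degree $d$.

\begin{lemma}\label{nodes}
Let $m\geq2$ and $b\leq(m+1)(m+2)/6$. Then $b+1$ general double points of $\PP^m$ impose independent conditions on cubics, and the general solution has ordinary nodes at them.
\end{lemma}

\begin{proof}
By semicontinuity and symmetry, it suffices to find one configuration that imposes independent conditions, and one solution with an ordinary node at one of its points.

Let $(m,b)\neq(5,7)$. Put $b$ general points on a hyperplane $\ell=0$, and a point $p$ outside it. By the Alexander--Hirschowitz theorem, the $b$ double points are independent on the cubics of the hyperplane. On the cubics $\ell G$, the remaining conditions say that $G$ is a quadric cone with vertex $p$ through the $b$ points. Since $b<m(m+1)/2$, these conditions are independent and the general such $G$ has rank $m$. Then $\ell G$ has an ordinary node at $p$.

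For $(m,b)=(5,7)$, take general points $p_1,\dots,p_8$. They are independent by the Alexander--Hirschowitz theorem. Let $G_{ij}$ be the cone of rank $3$ with vertex $\langle p_1,p_i,p_j\rangle$ through the other five points, and let $\ell_{ij}$ be the hyperplane through those five. The cubic $\ell_{ij}G_{ij}$ is a solution, and its Hessian at $p_1$ is a nonzero multiple of $G_{ij}$ on $V/\CC p_1$. The kernel of $G_{23}$ there is $\langle p_2,p_3\rangle$. The form $G_{45}$ is nondegenerate on this kernel, because a smooth conic contains no line. So $\ell_{23}G_{23}+\epsilon\,\ell_{45}G_{45}$ has an ordinary node at $p_1$ for small $\epsilon\neq0$.
\end{proof}

\begin{prop}\label{quartic}
For $d=4$ and $m\geq2$ there is a witness $(f,I,x)$ with $I\cap Q\neq\emptyset$.
\end{prop}

\begin{proof}
We have $D/m=\phi(m)$, where $\phi(m)=(m^3+10m^2+35m+50)/24$. We apply Proposition \ref{horace} with $s=\lfloor\phi(m-1)\rfloor$ and $b=r-s$. The first values are:
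$$\begin{array}{c|cccccccc}
m&2&3&4&5&6&7&8&9\\\hline
r&6&10&16&24&34&46&61&79\\
s&4&7&11&17&25&34&47&61\\
b&2&3&5&7&9&12&14&18
\end{array}$$
In general $\psi-2<b<\psi+1$, where $\psi=\phi(m)-\phi(m-1)=(3m^2+17m+26)/24$. Using this for $m\geq10$ and the table otherwise, we get
$$m\leq b\leq(m+1)(m+2)/6 .$$

The independence in (H1) holds by induction on $m$ and Lemma \ref{wit}(ii). It is trivial for $m=2$, where each point of $H$ imposes one condition. Since $\dim W_H=\binom{m+3}4\geq m(m-1)$, we have
$$s\geq\frac{\dim W_H}{m-1}-1\geq\frac{\dim W_H}{m}.$$
The table shows that $(m-1,4,s)$ is not an exception in the Alexander--Hirschowitz theorem. So no nonzero quartic on $H$ has $s$ general double points, and (H1) holds.

Condition (H2) follows from Lemma \ref{nodes} by dehomogenizing. A polynomial of degree at most $2$ on $\CC^m$ with $m$ general critical points is critical along the affine hyperplane $\ell=0$ that they span. It is therefore a multiple of $\ell^2$ plus a constant, which gives (H3). Finally, $s(m-1)\leq\dim W_H-1$.
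\end{proof}

\begin{prop}\label{step}
For all $m\geq2$ and $d\geq3$ there is a witness $(f,I,x)$ with $I\cap Q\neq\emptyset$.
\end{prop}

\begin{proof}
We use induction on $d$. By Proposition \ref{quartic} we may assume $d\neq4$. We look for $f$ of the form $qg+th$ with $t$ small. Note that $\sigma_{qg}=q\sigma_g$. For $p\in Q$, the vector $\sigma_h(p)\in V/\CC p$ is the differential at $p$ of the restriction of $h$ to the cone over $Q$. So it vanishes exactly when $h|_Q$ has a double point at $p$.

\emph{The form $h$.} Write $\dim W_d/qW_{d-2}=am+u$ with $1\leq u\leq m$; then $a\geq1$. By the theorem of Canino and Flavi, a set $I_0$ of $a$ general points of $Q$ is independent, and
$$W_d(I_0)=qW_{d-2}\oplus U,\qquad\dim U=u .$$
By the same theorem, $U$ injects into $V/\CC p$ for general $p\in Q$. Fix $0\neq h\in U$.

\emph{The form $g$.} If $d\geq5$, let $r',w'$ be the numbers $r,w$ in degree $d-2$. Let $(g,I')$ be a general point of the variety $\mathcal B$ of Lemma \ref{wit} in that degree. Then $g$ is a general form, and it is determined by $I'$ together with any further eigenvector $x'$. Let $L=W_{d-2}(I')/K$, which has dimension $w'$. The witness in degree $d-2$ has a point on $Q$. Hence, by Lemma \ref{wit}(ii), the evaluation $L\to V/\CC p$ has maximal rank for general $p\in Q$.

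If $d=3$, let $g$ be a general linear form and let $I'$ consist of its unique eigenvector, which is simple. Put $r'=w'=1$ and $L=\CC g$.

In both situations $D=(a+r')m+u+w'$, and we have one of two cases:
$$\text{(A)}\quad u+w'\leq m+1,\quad r=a+r';\qquad\qquad\text{(B)}\quad u+w'\geq m+2,\quad r=a+r'+1 .$$
Case (B) does not occur for $d=3$.

\emph{The relative position of $g$ and $h$.} Let $F$ be a form and $\eta\in Q$ a point with $F(\eta)\neq0$. The line joining $\eta$ and $\nabla F(\eta)$ meets $Q$ in a second point $\Phi_F(\eta)\notin\eta^\perp$. Giving this point is equivalent to giving the direction of $\sigma_F(\eta)$. If $F$ is a power of a non-isotropic linear form, then $\Phi_F$ is a reflection. Since $g$ is general, $d\Phi_g$ is therefore invertible at a general point $p\in Q$. Fix such a point, put $p'=\Phi_g(p)$, and write $V=\CC p\oplus\CC p'\oplus V_0$ with $V_0=\langle p,p'\rangle^\perp$.

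We now move $(I_0,U,h)$ by elements of $O(V)$. By Witt's theorem we can arrange that $U$ injects into $V/\CC p$, that $h(p)\neq0$, and that $\Phi_h(p)=p'$. The images of $U$ and $L$ in $V/\CC p$ are then
$$U_p=\CC p'\oplus U_0,\qquad L_p=\CC p'\oplus L_0,$$
where $U_0,L_0\subset V_0$ have dimensions $u-1$ and $\min\{w',m\}-1$. The exterior powers of $V_0$ are irreducible under $O(V_0)$. So any subspace of $V_0$ has a translate complementary to any given subspace of complementary dimension. Acting by $O(V_0)$, we can therefore arrange that
\begin{equation}\label{transv}
U_p\cap L_p=\CC p'\ \text{ in case (A)},\qquad U_p+L_p=V/\CC p\ \text{ in case (B)}.
\end{equation}
Finally, apply the isometry that multiplies $p$ by $\lambda$ and $p'$ by $\lambda^{-1}$ and fixes $V_0$. It preserves $U_p$ and multiplies $d\Phi_h(p)$ by $\lambda^2$. For general $\lambda$, the map $d\Phi_g(p)-d\Phi_h(p)$ becomes invertible. This means that the equation
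\begin{equation}\label{near}
c\,\sigma_g(\eta)+\sigma_h(\eta)=0,\qquad(c,\eta)\in\CC\times Q,
\end{equation}
written in a local trivialization, has a simple solution $(c_0,p)$ with $c_0\neq0$.

\emph{The eigenvectors of $f_t=qg+th$.} We have $\sigma_{f_t}=q\sigma_g+t\sigma_h$. The points of $I_0$ are eigenvectors of $f_t$. The points of $I'$, and $x'$ in case (B), lie outside $Q$, so they deform to simple eigenvectors $I'(t)$ and $x'(t)$. Near $p$, choose coordinates $(q,\eta)$ in an affine chart and substitute $q=tc$. The equation $\sigma_{f_t}/t=0$ then reduces to \eqref{near} at $t=0$. By the implicit function theorem, $f_t$ has a simple eigenvector $y(t)$ close to $p$ for small $t\neq0$.

Write the elements of $W_d(I_0)$ as $q\tilde g+t\tilde h$, with $\tilde g\in W_{d-2}$ and $\tilde h\in U$. As $t\to0$, the conditions at $I'(t)$ and $x'(t)$ tend to $\sigma_{\tilde g}=0$ at $I'$ and $x'$. The condition at $y(t)$, divided by $t$, tends to
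\begin{equation}\label{limy}
c_0\,\sigma_{\tilde g}(p)+\sigma_{\tilde h}(p)=0 .
\end{equation}

In case (A), take $I=I_0\cup I'(t)$, which is independent, and $x=y(t)$. Both $U$ and $L$ inject into $V/\CC p$. By \eqref{transv} and \eqref{limy}, the solutions of all the limit conditions are spanned by $(g,h)$ modulo $K$.

In case (B), take $I=I_0\cup I'(t)\cup\{y(t)\}$, which is independent by \eqref{transv}, and $x=x'(t)$. The limit conditions give $\tilde g\in\CC g+K$, and then \eqref{limy} determines $\tilde h$.

In both cases $(f_t,I,x)$ is a witness for small $t\neq0$, and $I$ contains $I_0\subset Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
For $m\geq2$, combine Proposition \ref{step}, Lemma \ref{wit} and Corollary \ref{unif}. For $m=1$, Turatti's theorem and Corollary \ref{unif} give $\rho\leq D-1=\rho_0$. In this case each general point imposes one new condition until $W/K$ is exhausted.
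\end{proof}

\section{Multisymmetric Tensors}

\subsection{Removing the triangle inequality}

The first lemma is a Koszul computation of the kind made in \cite{DOT,Tur}, with a different twist.

\begin{lemma}\label{kos}
Suppose that $d_1=1$ and that $m_1\geq m_l$ whenever $d_l=1$. If $f$ is general, then no nonzero element of $W'$ vanishes on the projection of $\Eig(f)$ to $X'$.
\end{lemma}

\begin{proof}
Let $\mathcal L=\OO(0,d_2,\dots,d_k)$. The Koszul complex of $\sigma_f$ resolves the ideal sheaf of $\Eig(f)$. So it suffices to prove that $H^{j-1}(\bigwedge^j\EE^*\otimes\mathcal L)=0$ for all $j\geq1$. This bundle is the direct sum, over $j_1+\dots+j_k=j$, of the external products
$$\Omega^{j_1}_{\PP^{m_1}}(2j_1-j)\otimes\bigotimes_{l\geq2}\Omega^{j_l}_{\PP^{m_l}}\big(2j_l-(j-1)d_l\big).$$
If such a product has cohomology in degree $j-1$, then by the K\"unneth formula some factor $\Omega^{j_l}(t)$ has cohomology in a degree below $j_l$. By Bott's formula this requires $t>j_l$, which is impossible for $l=1$. For $l\geq2$ it means $j_l>(j-1)d_l$. Hence $j_l=j$, and the first factor is $\OO(-j)$. This has cohomology only if $j>m_1$. But then $j\geq2$, so $d_l=1$, and $m_l\geq j>m_1$ contradicts the hypothesis.
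\end{proof}

We now specialize to a boundary format, an idea used in \cite{OSV} to explain why the number of singular tuples stabilizes.

\begin{prop}\label{finite}
In every format of order at least $3$ we have $\rho<\infty$.
\end{prop}

\begin{proof}
By Turatti's theorem we may assume $d_1=1$ and $m>N'$. Let $f=\sum_{i=0}^{N'}z_if_i$ be general in the smaller format $\CC^{N'+1}\otimes W'$, which satisfies the triangle inequality. The $N'+1$ forms $f_i$ have no common zero on $X'$. By \eqref{lin}, the value $\lambda$ of $f$ at each of its singular tuples is therefore nonzero. These tuples remain singular in the larger format. They also remain simple, because the Hessian only acquires a diagonal block $-\lambda\,\mathrm{Id}$.

Suppose that $g=\sum_{i=0}^mz_ig_i$ has all of them as singular tuples. By \eqref{lin}, the same holds for $\sum_{i\leq N'}z_ig_i$, and the $g_i$ with $i>N'$ vanish at them. Turatti's theorem and Lemma \ref{kos} give $g\in\CC f$. Thus $f$ is determined by simple tuples, and so are all tensors near $f$.
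\end{proof}

\subsection{General critical points}

The following is a version of the stationarity lemma of \cite{Ad,BC} that allows reducible representations.

\begin{lemma}\label{stat}
Let $(T_x)$ be an irreducible algebraic family of $n$-dimensional subspaces of a vector space of dimension $\delta$, invariant under a linear group $G$. Suppose that every $G$-invariant subspace $B$ satisfies $\dim(B\cap T_x)\leq n\dim B/\delta$ for general $x$. Then $s$ general members of the family are independent if $s\leq\delta/n-n/2$, and they span the whole space if $s\geq\delta/n+n$.
\end{lemma}

\begin{proof}
Let $a_s=\dim T_x\cap(T_{x_1}+\dots+T_{x_s})$ for general points. This sequence is nondecreasing. Suppose that $a_s=a_{s+1}=a>0$. The intersection then does not change when one $x_i$ is replaced by another general point. So it is a subspace $S_x\subset T_x$ that depends only on $x$. The span $B$ of the general $S_x$ is $G$-invariant, hence $\dim B\geq a\delta/n$. Moreover, $B$ lies in the sum of any $s$ general members.

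If $v_0+\dots+v_s\in B$, with $v_i\in T_{x_i}$ for $s+1$ general points, then each $v_i$ lies in the sum of the other $s$ members, so $v_i\in S_{x_i}$. This gives
$$\dim B\leq sa,\qquad(s+1)(n-a)\leq\delta-\dim B .$$
If $a<n$, we obtain $s\geq\delta/n\geq s+1$, which is absurd. So $a=n$, the subspace $B$ is the whole space, and $s$ general members span it.

Let $s_0\leq\delta/n$ be the largest number of independent general members. We have shown that $a_s$ increases strictly from $a_{s_0}>0$ until it reaches $n$. So $s_0+n-1$ general members span, and $\delta\leq s_0n+n(n-1)/2$.
\end{proof}

\begin{lemma}\label{apply}
Lemma \ref{stat} applies to the spaces $J_x\subset W^*$, with $n=N+1$. With $n=N$, it applies to the spaces $C_x\subset(W/K)^*$, and to the critical point conditions on $\bar A_e$ for $e\geq1$.
\end{lemma}

\begin{proof}
In the first case, $W^*$ is irreducible under $\prod GL(V_l)$. In the second, take $G=\prod O(V_l)$, which is transitive on $M$. The tangent spaces of the factors are pairwise non-isomorphic irreducible modules of the stabilizer $\prod O(m_l)$. If $B$ is invariant, then $B\cap C_x$ is the sum of some of them, of total dimension $a$, say. The functions annihilated by $B$ are constant along those factors. If $a=N$, then $B=(W/K)^*$. If $0<a<N$, these functions form a space of dimension at most $\dim W/(a+1)$. Hence
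$$D-\dim B\leq\frac D{a+1}\leq\frac{D(N-a)}N,$$
as required. For $\bar A_e$, replace $O(V_1)$ by the group $O(m)\ltimes\CC^m$.
\end{proof}

We also need the critical points to be nondegenerate.

\begin{lemma}\label{morse}
\begin{enumerate}
\item[(i)] If $1\leq s\leq D/N-2N$, then $s$ general points impose independent conditions on $W$, and they are nondegenerate critical points of the general solution. The same holds for $A_e$, with $D$ replaced by $\dim\bar A_e$, if $e\geq2$, or if $e=1$ and $m\leq N'$.
\item[(ii)] Let $2N\leq s\leq D/N-4N$ and $0\leq\tau<N$. The conditions that $f\in W$ be critical at $s$ general points and vanish at $\tau$ of them are independent. At each of the other $s-\tau$ points, the general solution is nonzero and nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following observation. Suppose that independent linear conditions on a vector space are divided into blocks, and let $\varphi$ be a nonzero linear form. After deleting at most one block, $\varphi$ does not vanish on the space of solutions. Indeed, if $\varphi$ is a combination of the conditions, delete a block that occurs in it.

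(i) Choose $s+\lfloor3N/2\rfloor$ general real points. They are independent by Lemma \ref{apply}. Fix one of them, $x$. We work in the space of functions critical at $x$, with one block of conditions for each other point. This space contains a function with negative definite Hessian at $x$, namely $\prod_l\langle x_l,\cdot\rangle^{d_l}$. For $A_e$ with $e\geq2$, replace its first factor by $1-\langle\xi-x_1,\xi-x_1\rangle$.

Take a real solution $f$ whose Hessian at $x$ has maximal rank. If $v\neq0$ is a real vector in its kernel, the linear form $g\mapsto\Hess_xg(v,v)$ is nonzero. After deleting at most one point, there is a real solution $g$ on which it does not vanish. Then $f+\epsilon g$ has a Hessian of larger rank for small $\epsilon\neq0$. So at most $N$ deletions produce a solution that is nondegenerate at $x$.

For $A_1$ we make a preliminary step. The mixed block $\beta:\mathbb R^m\to\mathbb R^{N'}$ of the Hessian of a function critical at $x$ can be arbitrary. If $\beta$ is not injective for a solution $f$, then it is not surjective either, since $m\leq N'$. Choose nonzero $v\in\ker\beta$ and $v'\perp\operatorname{im}\beta$. Applying the observation to $g\mapsto\Hess_xg(v,v')$ increases the rank of $\beta$. After at most $m\leq N/2$ deletions, $\beta$ is injective for the general solution. Every nonzero vector in the kernel of its Hessian then has a nonzero component along $M'$. So the function $\prod_{l\geq2}\langle x_l,\cdot\rangle^{d_l}$ suffices for the preceding argument.

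In all cases at least $s$ points remain. Where the conditions are independent, the solutions form a vector bundle. By semicontinuity and symmetry, the general solution for $s$ general points is nondegenerate at all of them.

(ii) Choose $s+3N$ general real points, which are again independent. Mark $2N$ of them, including $x$. The hypothesis gives $D\geq6N^2$, so the double points at the marked points are independent by Lemma \ref{apply}. Apply the observation successively to the values at the marked points, with the unmarked points as blocks. After at most $2N$ deletions, these values and all remaining critical point conditions are independent.

Now require vanishing at the marked points other than $x$, and add these conditions to the corresponding blocks. Argue as in (i). After at most $N$ further deletions, the general solution is nonzero and nondegenerate at $x$. At least $s$ points remain, and at least $N-1\geq\tau$ of them carry a vanishing condition. Drop the surplus conditions and conclude as before.
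\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
By Proposition \ref{finite} and Corollary \ref{unif}, only the bounds remain. Put $s=\lfloor D/N\rfloor-2N$. If $s\leq0$, then $\rho\leq D-N<2N^2$. Otherwise, Lemma \ref{morse}(i) gives a tensor with $s$ independent simple tuples, so $c_s=sN$. Hence
$$\rho\leq s+D-1-sN<D/N+2N^2 .$$

Let $V_1$ be a largest factor of degree one. By Lemma \ref{kos}, a general $f$ has $D'$ singular tuples $(z^j,y^j)$ such that the evaluations at the $y^j$ form a basis of $(W')^*$. By \eqref{lin}, a tensor with these singular tuples is determined by $D'$ scalars. So $c_{D'}\geq D-D'$, and Corollary \ref{unif} gives $\rho\leq2D'-1$. For ordinary tensors we have $N\leq km$, so $\rho_0\geq D'/k$ and $\rho<2k\rho_0$.

Finally, take fewer than $\min\{m+1,D'\}$ tuples $(z^j,y^j)$. There are a nonzero linear form $\ell$ vanishing at all $z^j$ and a nonzero $g\in W'$ vanishing at all $y^j$. The tensor $\ell\otimes g$ has these singular tuples, and it is not a multiple of the general tensor $f$.
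\end{proof}

\subsection{The exact number in large formats}

\begin{prop}\label{degone}
If $d_1=1$, $N'\geq2$ and $D\geq8N^3$, then there is a witness.
\end{prop}

\begin{proof}
\emph{The degeneration.} For $t\neq0$, write a tensor as $\sum_{i=0}^mt^iz_ig_i$ with $g_i\in W'$. Let $e_0,\dots,e_m$ be the standard basis of $V_1$. By \eqref{lin}, the conditions at the following points have these limits as $t\to0$:
$$\begin{array}{lll}
(e_i,y):&dg_i(y)=0,&g_j(y)=0\ \text{ for }j\neq i;\\
(e_i+e_{i+1},y):&dg_i(y)=0,&g_j(y)=0\ \text{ for }j\neq i+1 .
\end{array}$$
Replacing a point of the first kind by one of the second moves a single condition from $g_{i+1}$ to $g_i$. This lets us distribute the conditions exactly.

\emph{The numbers of points.} Put $w_0=\min\{w,N'+1\}$, and choose $w_1,\dots,w_m\in\{0,1\}$ with $\sum_{i=0}^m w_i=w$. Starting from $\tau_{-1}=0$, define integers $s_i$ and $0\leq\tau_i<N'-1$ by
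\begin{equation}\label{div}
D'-r-w_i+\tau_{i-1}=(N'-1)s_i+\tau_i .
\end{equation}
Since $D=(m+1)D'=rN+w$, we have $\sum_i(D'-r-w_i)=(N'-1)r$. Hence $\sum s_i=r$ and $\tau_m=0$. Moreover,
$$(N'-1)\Big(s_i-\frac r{m+1}\Big)=\frac w{m+1}-w_i+\tau_{i-1}-\tau_i .$$
As $w/(m+1)\leq N'$, the right side lies between $-3(N'-1)$ and $2(N'-1)$. So $D'/N-4\leq s_i\leq D'/N+2$. The hypothesis gives
$$\frac{D'}N\geq8N,\qquad\frac{D'}{N'}-\frac{D'}N=\frac{mD'}{NN'}\geq\frac D{2NN'}\geq4N'+4 .$$
Therefore $2N'\leq s_i$ and $s_i+1\leq(D'-1)/N'-4N'$. So Lemma \ref{morse}(ii) applies to $W'$ with $s_i$ or $s_i+1$ points.

\emph{The limit conditions.} For each $i$, take $s_i-\tau_i$ points $(e_i,y)$ and $\tau_i$ points $(e_i+e_{i+1},y)$, with $r$ general points $y\in M'$ in all. In the limit, $g_i$ must be critical at $s_i$ points, vanish at $\tau_i$ of them, and vanish at $r-s_i-\tau_{i-1}$ further general points. By \eqref{div} these are $D'-w_i$ conditions. They are independent, by Lemma \ref{morse}(ii) and because the further points are general.

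Let $R\subset W'$ be cut out by the conditions on $g_0$ at its $s_0$ critical points, and put $a=r-s_0$. Then $\dim R=a+w_0\geq a+1$, and $\dim R(\zeta)=a+w_0-N'\leq a+1$ for general $\zeta$. Apply Lemma \ref{morse}(ii) with $s_0+1$ points, and then Lemma \ref{abs} with $h^\flat=h$. We find a choice of the other $a$ points, still general, and a solution $f_0$ with the following properties. It is nonzero and nondegenerate at the $s_0-\tau_0\geq1$ points of the first kind, and at a further critical point $\zeta$. It spans the solutions for $g_0$ that are critical at $\zeta$.

Suppose that $w_i=1$ for some $i\geq1$. Then $w_0=N'+1$, so the solutions for $g_0$ map onto $T_\zeta^*M'$. Hence $\zeta$ moves in an open set as $f_0$ varies among these solutions. We may thus assume that, for $i\geq1$, no nonzero solution for $g_i$ vanishes at $\zeta$.

\emph{The witness.} By independence, $(f_0,0,\dots,0)$ extends to a holomorphic family of solutions $(f_0^t,\dots,f_m^t)$. The tensors $f_t=\sum t^iz_if_i^t$ tend to $z_0f_0$. If $y$ is a nondegenerate critical point of $f_0$ with $f_0(y)\neq0$, then $(e_0,y)$ is a simple tuple of $z_0f_0$. So, for small $t$, one of our $r$ points is simple for $f_t$, and $f_t$ has a further simple tuple $x(t)=(z(t),\zeta(t))$ tending to $(e_0,\zeta)$.

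By \eqref{lin}, $z(t)$ is proportional to $(t^if_i^t(\zeta(t)))_i$. The conditions at $x(t)$ therefore read
$$g_if_0^t=g_0f_i^t\quad(i\geq1),\qquad\sum_it^{2i}f_i^t\,dg_i=0\qquad\text{at }\zeta(t).$$
They tend to $g_i(\zeta)=0$ for $i\geq1$, and $dg_0(\zeta)=0$. Together with the other limit conditions, these leave only the multiples of $(f_0,0,\dots,0)$. So we have a witness for small $t\neq0$.
\end{proof}

\begin{prop}\label{degtwo}
Under condition (b) of Theorem \ref{large} there is a witness.
\end{prop}

\begin{proof}
Let $l=1$, and note that $N\geq4$. Put $p_j=\binom{m-1+j}{j}D'$, so that $\dim W_H=p_d$ and $\dim\bar A_{d-1}=D-p_d$. Put
$$\theta=\frac{p_d}{N(N-1)}\geq3N+3,\qquad s=\Big\lceil\frac{p_d}{N-1}\Big\rceil-N,\qquad b=r-s .$$
We check the hypotheses of Proposition \ref{horace}. We have
$$\frac{p_d}N+N\leq s\leq\frac{p_d-1}{N-1}-\frac{N-1}2,$$
so (H1) follows from Lemma \ref{apply} for $H$. Since $D/N-2\leq r<D/N$, we also have
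$$\frac{\dim\bar A_{d-1}}N-\theta\leq b\leq\frac{\dim\bar A_{d-1}}N-\theta+N .$$
The upper bound and Lemma \ref{morse}(i) give (H2).

Next, $p_d/p_{d-1}=(m-1+d)/d\leq(N-1)/2$, so $\theta\leq p_{d-1}/(2N)$. The lower bound gives
$$b\geq\frac{\dim\bar A_{d-2}}N+\frac{p_{d-1}}{2N},\qquad\text{where }p_{d-1}\geq mD'\geq3N^3 .$$
In particular $b\geq1$. If $d\geq3$, (H3) follows from Lemma \ref{apply}. If $d=2$, then $A_0=W'$ consists of functions on $M'$. Since $N'\geq3$, we have $\dim\bar A_0\,(1/N'-1/N)\leq mD'/(3N)$. Hence
$$b\geq\frac{\dim\bar A_0}{N'}+\frac{mD'}{6N}\geq\frac{\dim\bar A_0}{N'}+N',$$
and (H3) follows from Lemma \ref{apply} for $W'$.
\end{proof}

Theorem \ref{large} now follows from Propositions \ref{degone} and \ref{degtwo} and Lemma \ref{wit}.

\subsection{A remark on the remaining formats}\label{remark}

The equality $\rho=\rho_0$ does not hold in all formats. For $3\times3\times8$ tensors we have $\rho_0=\lceil71/11\rceil=7$, while Theorem \ref{all} gives $\rho\geq8$. We do not know whether the lower bound $\min\{m_l+1,D_l'\}$ is the only obstruction. In particular, Theorem \ref{large} does not cover $n\times n\times n$ tensors. For these, Theorem \ref{all} gives the order of magnitude of $\rho$:
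$$\frac{n^2+n+1}3\leq\rho<2n^2 .$$

\end{document}
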